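\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\KMK}{\mathrm{KMK}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A short proof of the Jacobi sum rule for matrix measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
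\maketitle

\begin{abstract}
Gamboa, Nagel and Rouault obtained a sum rule for matrix measures on $[0,1]$, relative to the Kesten--McKay law, by comparing two large deviation principles for the Jacobi ensemble. We give a short deterministic proof, valid in every dimension and for all parameters. Integrating the logarithm of the determinant of the $n$-th orthonormal polynomial against the Kesten--McKay law gives an exact identity of finite order. The sum rule is its limit, term by term.
\end{abstract}

\section{Introduction}

A measure on an interval has two natural descriptions: by its density and its atoms, and by the recursion coefficients of its orthogonal polynomials. A sum rule computes the distance to a fixed reference measure in both descriptions. Its \emph{measure side} consists of a relative entropy and of a cost for each atom lying off the support of the reference measure. Its \emph{coefficient side} is a series of nonnegative terms.

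The prototype on the real line is due to Killip and Simon \cite{KS} and has the semicircle law as reference measure. Damanik, Killip and Simon \cite{DKS} extended it to matrix measures. These proofs remove rows of the Jacobi matrix one at a time and factorize a meromorphic Herglotz function at each step; see \cite{Simon}. Missaoui \cite{Mis} has recently replaced the factorization by a computation on ellipses. Nazarov, Peherstorfer, Volberg and Yuditskii \cite{NPVY} treated polynomial multiples of the semicircle law.

A probabilistic method was introduced by Gamboa, Nagel and Rouault \cite{GNR}; see also \cite{BSZ}. It identifies each side of a sum rule with the large deviation rate function of one sequence of random spectral measures, and it produced new sum rules for the Marchenko--Pastur and Kesten--McKay laws. The same authors treated matrix measures in \cite{GNRmat} and, for the Kesten--McKay law, in \cite{GNRjac}. This last sum rule is our subject. The proof in \cite{GNRjac}, the only one we know of, needs the large deviation principle of \cite{GNRmat} for eigenvalues and matrix weights. It also needs a second principle for the canonical moments. Their joint law is found from the block tridiagonal model of the Gaussian ensemble, a study of finitely supported matrix measures and a Jacobian computation.

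In this paper we prove the sum rule directly, with none of these ingredients and without appeal to another sum rule. Let $\nu$ be the Kesten--McKay law and $\pp_n$ the $n$-th orthonormal polynomial of a matrix measure. The whole proof is a study of
\[
T_n=\int\log|\det\pp_n(x)|^2\,d\nu(x).
\]
Up to a constant, twice the logarithmic potential of $\nu$ is a combination of $\log x$ and $\log(1-x)$, minus the cost of an atom at $x$. When we sum over the zeros of $\det\pp_n$, we therefore find that $T_n$ plus the cost of these zeros is a partial sum of the coefficient side, up to one boundary term. The cost of the zeros increases to the cost of the atoms, by the max-min principle. Finally, $T_n$ is at most the entropy, and when the coefficient side is finite it converges to the entropy, up to a constant. All constants are eliminated by applying the same statements to $\nu$ itself.

An analytic proof has to cope with the outlying atoms. There may be infinitely many of them, and here their cost may blow up at $0$ and $1$. In the step-by-step method they appear as poles of a meromorphic function, and one compares the atoms before and after each step. In our proof they never enter the function theory, since they are reached by monotone convergence from finite matrices. No Blaschke product, Poisson--Jensen formula or difference of two eigenvalue sums occurs.

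Several ideas are borrowed. The comparison of boundary values under removal of rows, and the use of semicontinuity of the entropy for both stripped and truncated coefficients, come from \cite{KS}. The bounded argument of Herglotz functions is a standard tool in this subject \cite{Simon,Mis}. Coefficient sides written as traces over finite Jacobi matrices appear in \cite{GNR,GNRpoly}. The two endpoint determinants in \eqref{dets} were found in \cite[Lemma 6.2]{GNRjac}, and in \cite{KN} for scalar measures; we rederive them in a few lines. What we add is the route through $T_n$, which separates the atoms from the entropy.

Section \ref{sec:measures} recalls the standard facts on matrix measures and Section \ref{sec:sumrule} states the sum rule. Section \ref{sec:truncation} splits it into three statements on finite truncations. These and the sum rule are proved in Section \ref{sec:proofs}, up to three technical lemmas which are proved in Section \ref{sec:lemmas}.

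\section{Matrix measures and their coefficients}
\label{sec:measures}

Fix $p\ge1$, and write $\one$ and $\zero$ for the $p\times p$ identity and zero matrices. For a compact interval $X$, let $\cM_{p,1}(X)$ be the set of Borel measures on $X$ with values in the nonnegative definite $p\times p$ matrices and with total mass $\one$. In this set, weak convergence is the same as convergence of all moments $M_k=\int x^k\,d\Sigma$. A measure $\Sigma$ is \emph{nontrivial} if $\tr\int P^\dagger d\Sigma\,P>0$ for every nonzero matrix polynomial $P$.

\subsection{Orthogonal matrix polynomials}

The facts in this subsection can be found in \cite[Section 2]{DPS}. A nontrivial $\Sigma$ has monic orthogonal polynomials $P_n$ and orthonormal polynomials $\pp_n$ for the product $\int P^\dagger d\Sigma\,Q$. They satisfy $P_0=\pp_0=\one$ and, with $P_{-1}=\pp_{-1}=\zero$,
\begin{equation}\label{recursion}
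xP_n=P_{n+1}+P_nu_n+P_{n-1}v_n,\qquad
x\pp_n=\pp_{n+1}A_{n+1}+\pp_nB_{n+1}+\pp_{n-1}A_n .
\end{equation}
Here $B_n$ is Hermitian, and the unitary freedom in $\pp_n$ has been used to make $A_n$ positive definite. Comparing leading coefficients gives $P_n=\pp_nA_n\cdots A_1$. Consequently,
\begin{equation}\label{similar}
u_n\text{ is similar to }B_{n+1},\qquad v_n\text{ is similar to }A_n^2 .
\end{equation}

The columns of the $\pp_n$ form an orthonormal basis of the space $L^2(\Sigma)$ of $\C^p$-valued functions. In this basis, multiplication by $x$ is the block Jacobi matrix
\[
J=\begin{pmatrix}B_1&A_1&\\ A_1&B_2&\ddots\\ &\ddots&\ddots\end{pmatrix}.
\]
The \emph{spectral measure of $J$ at site $k$} is the measure whose integral of a function $f$ is the diagonal block $[f(J)]_{k,k}$. At site $1$ it is $\Sigma$, and at site $n+1$ it is $\pp_n^\dagger\,d\Sigma\,\pp_n$. Conversely, all bounded sequences $A_n>0$, $B_n=B_n^\dagger$ arise from a nontrivial measure in this way (Favard's theorem). The upper left $np\times np$ corner $J_n$ of $J$ satisfies
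\begin{equation}\label{charpol}
\det P_n(x)=\det(x-J_n).
\end{equation}

\subsection{Canonical moments}

Let $\Sigma\in\cM_{p,1}([0,1])$ be nontrivial. Given $M_1,\dots,M_{k-1}$, the possible $k$-th moments of a measure in $\cM_{p,1}([0,1])$ fill a matrix interval $[M_k^-,M_k^+]$, and $M_k^-<M_k<M_k^+$. With $R_k=M_k^+-M_k^-$, the \emph{canonical moments} and their Hermitian versions are
\[
U_k=R_k^{-1}(M_k-M_k^-),\qquad \cU_k=R_k^{1/2}U_kR_k^{-1/2},\qquad k\ge1,
\]
so that $\zero<\cU_k<\one$. Put $U_0=\zeta_0=\zero$, $V_k=\one-U_k$ and $\zeta_k=V_{k-1}U_k$. We use the basic relations of Dette and Studden \cite[Section 2 and Theorem 4.1]{DS}:
\begin{equation}\label{DS}
u_n=\zeta_{2n}+\zeta_{2n+1},\qquad v_n=\zeta_{2n-1}\zeta_{2n},\qquad R_{k+1}=R_kV_kU_k .
\end{equation}
(The Hermitian case follows from the real symmetric one by writing complex $p\times p$ matrices as real $2p\times 2p$ matrices.) The first two relations determine $U_1,U_2,\dots$ successively from the recursion coefficients.

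\section{The Jacobi sum rule}
\label{sec:sumrule}

Fix $\kappa_1,\kappa_2\ge0$ and set $s=2+\kappa_1+\kappa_2$. The Kesten--McKay law is the probability measure
\[
d\nu(x)=\frac{s}{2\pi}\,\frac{\sqrt{(u^+-x)(x-u^-)}}{x(1-x)}\,dx
\quad\text{on}\quad I=[u^-,u^+]\subset[0,1],
\]
where $u^\pm=b\pm2a$ and
\[
a=\frac{\sqrt{(1+\kappa_1)(1+\kappa_2)(1+\kappa_1+\kappa_2)}}{s^2},\qquad
b=\frac12+\frac{\kappa_1^2-\kappa_2^2}{2s^2}.
\]
Its density is at most a multiple of $(x(1-x))^{-1/2}$, and so belongs to $L^{4/3}(dx)$. The reference measure is $\Sigma_{\KMK}=\nu\cdot\one$.

For $\mu\in\cM_{p,1}(X)$, let $h_\mu$ be the density of the absolutely continuous part of $\mu$ with respect to $\nu$. The entropy term is
\[
\cK(\mu)=\cK(\Sigma_{\KMK}\,|\,\mu)=-\int\log\det h_\mu\,d\nu .
\]
Since $-\log\det h_\mu\ge p-\tr h_\mu$ and $\int\tr h_\mu\,d\nu\le p$, it is well defined and
\begin{equation}\label{Kpos}
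0\le\cK(\mu)\le+\infty .
\end{equation}

The cost of an atom is the function $\cF:[0,1]\to[0,+\infty]$ which vanishes on $I$ and equals
\[
s\int_x^{u^-}\frac{\sqrt{(u^--t)(u^+-t)}}{t(1-t)}\,dt\ \text{ for }x<u^-,\qquad
s\int_{u^+}^x\frac{\sqrt{(t-u^-)(t-u^+)}}{t(1-t)}\,dt\ \text{ for }x>u^+ .
\]
Let $\cS_{p,1}$ be the set of $\Sigma\in\cM_{p,1}([0,1])$ whose support has no accumulation point outside $I$. Each atom is counted as many times as the rank of its weight, and we put
\[
\cE(\Sigma)=\sum_{\lambda\in[0,1]\setminus I,\ \Sigma(\{\lambda\})\ne\zero}\rank\Sigma(\{\lambda\})\,\cF(\lambda)
\quad\text{if }\Sigma\in\cS_{p,1},
\]
and $\cE(\Sigma)=+\infty$ otherwise.

For the coefficient side, let $q_k=(1+\kappa_1)/s$ for odd $k$ and $q_k=1/s$ for even $k$. Define
\begin{equation}\label{defH}
\cH_k(U)=-sq_k\log\det\frac{U}{q_k}-s(1-q_k)\log\det\frac{\one-U}{1-q_k}.
\end{equation}
The pair of weights $(sq_k,\,s(1-q_k))$ is $(1+\kappa_1,\,1+\kappa_2)$ for odd $k$ and $(1,\,1+\kappa_1+\kappa_2)$ for even $k$. Thus $\cH_k$ is the function $\cH_o$ or $\cH_e$ of \cite{GNRjac}, according to the parity of $k$. It is the sum over the eigenvalues of $U$ of a strictly convex function on $(0,1)$, which attains its minimum $0$ at $q_k$.

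\begin{thm}[Gamboa, Nagel and Rouault {\cite[Theorem 3.1]{GNRjac}}]\label{main}
For all $\kappa_1,\kappa_2\ge0$ and every nontrivial $\Sigma\in\cM_{p,1}([0,1])$ with canonical moments $(U_k)_{k\ge1}$,
\begin{equation}\label{sumrule}
\cK(\Sigma_{\KMK}\,|\,\Sigma)+\cE(\Sigma)=\sum_{k=1}^\infty\cH_k(U_k)
\end{equation}
as an identity in $[0,+\infty]$. In particular, the series diverges when $\Sigma\notin\cS_{p,1}$.
\end{thm}

\begin{rem}
In the arXiv version of \cite{GNRjac}, the statement has $U_{2k+1}$ in place of $U_{2k-1}$, and the cost of an atom lacks the factor $s$. These are misprints. The proof there yields the series starting at $U_1$, and a cost equal to the effective potential, which is $\cF$ by Lemma \ref{lem:KMK} below. The factor is present in the scalar statement in \cite{GNRgate}.
\end{rem}

\begin{rem}
For trivial $\Sigma$, the coefficient side is set to $+\infty$ in \cite{GNRjac}. Then \eqref{sumrule} remains true, because $h_\Sigma P=\zero$ almost everywhere for a nonzero polynomial $P$, and so $\det h_\Sigma=0$ almost everywhere. Since the measure side is the rate function for the Jacobi ensemble \cite[Theorem 3.2]{GNRmat}, the large deviation principle \cite[Theorem 5.1]{GNRjac} becomes a corollary of the sum rule. The law of the random canonical moments \cite[Theorem 4.2]{GNRjac} is neither used nor reproved here.
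\end{rem}

\section{Truncation: a sum rule of finite order and its limit}
\label{sec:truncation}

Let $\Sigma\in\cM_{p,1}([0,1])$ be nontrivial. For $n\ge1$ put
\[
T_n(\Sigma)=\int\log|\det\pp_n|^2\,d\nu .
\]
This is a finite number, since $\det\pp_n$ is a nonzero polynomial and $\nu$ has a density in $L^{4/3}$. The first statement is an exact identity at order $n$.

\begin{thm}\label{thm:finite}
For every $n\ge1$,
\begin{equation}\label{finite}
T_n(\Sigma)-T_n(\Sigma_{\KMK})+\tr\cF(J_n)=\sum_{k=1}^{2n-1}\cH_k(U_k)-\log\det(sU_{2n}).
\end{equation}
\end{thm}

The other two identify the limits of the terms on the left.

\begin{thm}\label{thm:outliers}
The sequence $\tr\cF(J_n)$ is nondecreasing and tends to $\cE(\Sigma)$.
\end{thm}

\begin{thm}\label{thm:entropy}
{\rm(a)} For every $n\ge1$ we have $T_n(\Sigma)\le\cK(\Sigma)$.

{\rm(b)} There is a real constant $c$, depending only on $p,\kappa_1,\kappa_2$, such that $T_n(\Sigma)\to\cK(\Sigma)-c$ whenever $\cU_k-q_k\one\to\zero$. The value $\cK(\Sigma)=+\infty$ is allowed.
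\end{thm}

\section{Proof of the main results}
\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:finite}}

We need two known properties of $\nu$ (see \cite{GNR,GNRjac}). Both are checked in Section \ref{sec:KMK}.

\begin{lem}\label{lem:KMK}
The canonical moments of $\Sigma_{\KMK}$ are $q_k\one$. Moreover, there is a real constant $C$ such that, for $0<x<1$,
\begin{equation}\label{potential}
2\int\log|x-t|\,d\nu(t)+\cF(x)=-\kappa_1\log x-\kappa_2\log(1-x)+C .
\end{equation}
\end{lem}

We first evaluate the monic polynomials at the endpoints. For $n\ge0$,
\begin{equation}\label{endpoints}
P_{n+1}(0)=-P_n(0)\zeta_{2n+1},\qquad P_{n+1}(1)=P_n(1)V_{2n}V_{2n+1}.
\end{equation}
For $n=0$ this follows from $P_1=x\one-U_1$. Assume it at rank $n-1$. Since $v_n=\zeta_{2n-1}\zeta_{2n}=V_{2n-2}V_{2n-1}U_{2n-1}U_{2n}$, we get $P_{n-1}(0)v_n=-P_n(0)\zeta_{2n}$ and $P_{n-1}(1)v_n=P_n(1)U_{2n-1}U_{2n}$. Then \eqref{recursion} and \eqref{DS} give
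\begin{align*}
P_{n+1}(0)&=-P_n(0)(u_n-\zeta_{2n})=-P_n(0)\zeta_{2n+1},\\
P_{n+1}(1)&=P_n(1)(\one-u_n-U_{2n-1}U_{2n})=P_n(1)(\one-U_{2n}-V_{2n}U_{2n+1}),
\end{align*}
which is \eqref{endpoints} at rank $n$. By \eqref{charpol}, \eqref{similar} and \eqref{DS}, it follows that
\begin{equation}\label{dets}
\begin{gathered}
\det J_n=\prod_{k=1}^{n}\det U_{2k-1}\prod_{k=1}^{n-1}\det V_{2k},\qquad
\det(1-J_n)=\prod_{k=1}^{2n-1}\det V_k,\\
\prod_{k=1}^n\det A_k^2=\det U_{2n}\prod_{k=1}^{2n-1}\det(U_kV_k).
\end{gathered}
\end{equation}

We have $0\le J_n\le1$ and the first two determinants are nonzero. Hence the eigenvalues $x_1,\dots,x_{np}$ of $J_n$ lie in $(0,1)$. Moreover,
\[
|\det\pp_n(t)|^2=\prod_{j=1}^{np}(t-x_j)^2\Big/\prod_{k=1}^n\det A_k^2 .
\]
Summing \eqref{potential} over the $x_j$ and inserting \eqref{dets}, we obtain
\begin{align*}
T_n(\Sigma)+\tr\cF(J_n)-npC
&=-\kappa_1\log\det J_n-\kappa_2\log\det(1-J_n)-\sum_{k=1}^n\log\det A_k^2\\
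&=-\sum_{k=1}^{2n-1}\big(sq_k\log\det U_k+s(1-q_k)\log\det V_k\big)-\log\det U_{2n}.
\end{align*}
For $\Sigma_{\KMK}$ we have $U_k=q_k\one$, and $\tr\cF(J_n)=0$ because $u^-\le J_n\le u^+$. Subtracting the identity for $\Sigma_{\KMK}$ from the identity for $\Sigma$ gives \eqref{finite}.
\hfill$\Box$

\subsection{Proof of Theorem \ref{thm:outliers}}

For a bounded self-adjoint operator $H$, let
\[
\lambda_j(H)=\sup_{\dim E=j}\ \min_{v\in E,\ \|v\|=1}\langle v,Hv\rangle .
\]
For $j\le np$, the number $\lambda_j(J_n)$ is the $j$-th largest eigenvalue of $J_n$. It is nondecreasing in $n$, and it tends to $\lambda_j(J)$ because finitely supported vectors are dense. Let $\cF^+$ equal $\cF$ on $[u^+,1]$ and $0$ on $[0,u^+]$. This function is nondecreasing and continuous with values in $[0,+\infty]$. By monotone convergence,
\[
\tr\cF^+(J_n)\uparrow\sum_{j\ge1}\cF^+(\lambda_j(J)).
\]
Let $e$ be the top of the essential spectrum of $J$. By the max-min principle \cite[Theorems XIII.1 and XIII.2]{RS}, the $\lambda_j(J)$ list the eigenvalues above $e$ with multiplicity. If there are finitely many of these, all the remaining $\lambda_j(J)$ equal $e$.

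Now $J$ is multiplication by $x$ in $L^2(\Sigma)$. Its essential spectrum is therefore the set of accumulation points of the support of $\Sigma$, and an eigenvalue $\lambda$ has multiplicity $\rank\Sigma(\{\lambda\})$. So the last sum is $+\infty$ if the support accumulates at a point above $u^+$, and otherwise it is the total cost of the atoms above $u^+$. The same argument for $-J$ covers the points below $u^-$, and we add the two limits.
\hfill$\Box$

\subsection{Proof of Theorem \ref{thm:entropy}}

Let $d\mu_n=\pp_n^\dagger\,d\Sigma\,\pp_n$ be the spectral measure of $J$ at site $n+1$. It has mass $\one$ and $h_{\mu_n}=\pp_n^\dagger h_\Sigma\pp_n$. Hence
\begin{equation}\label{split}
\cK(\Sigma)=T_n(\Sigma)+\cK(\mu_n),
\end{equation}
and (a) follows from \eqref{Kpos}.

For (b) we work in $\cM_{p,1}([-3,3])$. For $\mu$ in this set and $\im z>0$, let $m_\mu(z)=\int(x-z)^{-1}d\mu(x)$. For a matrix $G$, write $\im G=(G-G^\dagger)/2i$. By Fatou's theorem, $m_\mu(x+i0)$ exists and is finite for almost every $x$, and $\pi^{-1}\im m_\mu(x+i0)$ is the Lebesgue density of the absolutely continuous part of $\mu$. Put
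\[
\cL(\mu)=\int\log|\det m_\mu(x+i0)|^2\,d\nu(x).
\]
The next two lemmas are proved in Sections \ref{sec:conv} and \ref{sec:cont}.

\begin{lem}\label{lem:conv}
If $\cU_k-q_k\one\to\zero$, then $A_n\to a\one$ and $B_n\to b\one$.
\end{lem}

\begin{lem}\label{lem:cont}
On $\cM_{p,1}([-3,3])$ with the weak topology, $\cK$ is lower semicontinuous, and $\cL$ is finite and continuous.
\end{lem}

Deleting site $n+1$ cuts $J$ into $J_n$ and a half-infinite block Jacobi matrix. Let $\tau_n$ be the spectral measure of the latter at its first site. The Schur complement formula reads
\[
m_{\mu_n}(z)^{-1}=B_{n+1}-z-A_n\big[(J_n-z)^{-1}\big]_{n,n}A_n-A_{n+1}m_{\tau_n}(z)A_{n+1}.
\]
For almost every real $x$ the right side has a finite limit at $x+i0$, so $G=m_{\mu_n}(x+i0)$ is invertible. In this limit, all terms on the right except the last are Hermitian. Since $\im G=-G\,\im(G^{-1})\,G^\dagger$, we get
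\[
h_{\mu_n}=GA_{n+1}\,h_{\tau_n}\,A_{n+1}G^\dagger\qquad\nu\text{-almost everywhere}.
\]
We take $-\log\det$, integrate against $\nu$ and use \eqref{split}. The result is
\begin{equation}\label{key}
\cK(\Sigma)=T_n(\Sigma)+\cK(\tau_n)-\cL(\mu_n)-\log\det A_{n+1}^2 ,
\end{equation}
where only the two entropies can be infinite. This derivation is valid for every nontrivial measure in $\cM_{p,1}([-3,3])$.

Let $\sigma$ be the spectral measure at site $1$ of the half-infinite Jacobi matrix with constant blocks $a\one$, $b\one$. It is $\one$ times the semicircle law on $I$. So $h_\sigma$ is a positive multiple of $x(1-x)\one$, and $\cK(\sigma)<\infty$. Let $\rho$ be the spectral measure at any site of the doubly infinite matrix with the same blocks, and define
\[
c=\cK(\sigma)-\cL(\rho)-2p\log a .
\]

Assume now that $\cU_k-q_k\one\to\zero$. For $n>j$, the $j$-th moment of $\mu_n$ or of $\tau_n$ is a fixed polynomial in the blocks of $J$ within distance $j+1$ of site $n+1$. By Lemma \ref{lem:conv}, therefore, $\mu_n\to\rho$ and $\tau_n\to\sigma$. Then \eqref{key} and Lemma \ref{lem:cont} give
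\[
\cK(\Sigma)\ge\limsup_{n\to\infty}T_n(\Sigma)+c .
\]

For the opposite bound, replace $A_k$ by $a\one$ and $B_k$ by $b\one$ for all $k>n$. All blocks of the new matrix have norm at most $1$, so the matrix has norm at most $3$. Let $\Sigma_n'$ and $\mu_n'$ be its spectral measures at sites $1$ and $n+1$. Looking at moments again, we see that $\Sigma_n'\to\Sigma$ and $\mu_n'\to\rho$. The polynomial $\pp_n$ has not changed, and the tail measure is now exactly $\sigma$. Thus \eqref{key} for $\Sigma_n'$ becomes
\[
\cK(\Sigma_n')=T_n(\Sigma)+\cK(\sigma)-\cL(\mu_n')-2p\log a=T_n(\Sigma)+c+o(1).
\]
By lower semicontinuity, $\cK(\Sigma)\le\liminf_nT_n(\Sigma)+c$.
\hfill$\Box$

\subsection{Proof of Theorem \ref{main}}

By Lemma \ref{lem:KMK}, Theorem \ref{thm:entropy}(b) applies to $\Sigma_{\KMK}$ and gives $T_n(\Sigma_{\KMK})\to-c$.

Suppose first that the series in \eqref{sumrule} diverges. We combine \eqref{finite} with Theorem \ref{thm:outliers}, Theorem \ref{thm:entropy}(a) and the bound $\det U_{2n}\le1$:
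\[
\cK(\Sigma)+\cE(\Sigma)\ge T_n(\Sigma)+\tr\cF(J_n)\ge\sum_{k=1}^{2n-1}\cH_k(U_k)+T_n(\Sigma_{\KMK})-p\log s .
\]
The right side tends to $+\infty$, so both sides of \eqref{sumrule} are infinite.

Suppose now that the series converges. Then $\cH_k(\cU_k)=\cH_k(U_k)\to0$, and the convexity noted after \eqref{defH} forces $\cU_k-q_k\one\to\zero$. In particular $\det(sU_{2n})\to1$, so the right side of \eqref{finite} tends to the sum of the series. By Theorems \ref{thm:outliers} and \ref{thm:entropy}(b), the left side tends to $\cK(\Sigma)+\cE(\Sigma)$.
\hfill$\Box$

\section{Proof of the technical lemmas}
\label{sec:lemmas}

The definitions of $a$, $b$ and $q_k$ give
\begin{equation}\label{ab}
b=(1-q_1)q_2+(1-q_2)q_1,\qquad a^2=(1-q_1)q_2\,(1-q_2)q_1 .
\end{equation}

\subsection{Proof of Lemma \ref{lem:KMK}}
\label{sec:KMK}

Let $D(z)=\sqrt{(z-u^-)(z-u^+)}$, analytic off $I$ with $D(z)\sim z$ at infinity, and let $\ell(z)=\kappa_1(1-z)-\kappa_2z$. Expanding both sides shows that
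\[
\ell(z)^2-s^2D(z)^2=4(s-1)z(1-z).
\]
In particular $sD(0)=-\kappa_1$ and $sD(1)=\kappa_2$, so $\ell+sD$ vanishes at $0$ and at $1$.

By \eqref{DS} and \eqref{ab}, the numbers $q_k$ correspond to the scalar Jacobi matrix with $B_1=q_1$, $A_1^2=a^2s/(s-1)$, and $B_n=b$, $A_n=a$ for $n\ge2$. Its constant tail has the Stieltjes transform $(b-z+D(z))/(2a^2)$. By the Schur complement formula, the Stieltjes transform of its spectral measure at site $1$ is
\[
m(z)=\Big(q_1-z-\frac{s\,(b-z+D(z))}{2(s-1)}\Big)^{-1}
=\frac{2(s-1)}{\ell(z)-sD(z)}=\frac{\ell(z)+sD(z)}{2z(1-z)} .
\]
This function extends continuously from the upper half-plane to the real line without $0$ and $1$. The measure has no atom at these two points, since the last numerator vanishes there. By Stieltjes inversion, the measure is $\nu$. This proves the first claim.

The function $\int\log(z-t)\,d\nu(t)$ has derivative $-m(z)$ in the upper half-plane. Taking real parts and letting $\im z\downarrow0$, we get for $0<x<1$
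\[
\frac{d}{dx}\,2\!\int\log|x-t|\,d\nu(t)
=-\frac{\ell(x)+s\re D(x+i0)}{x(1-x)}
=-\frac{\kappa_1}{x}+\frac{\kappa_2}{1-x}-\cF'(x).
\]
Integration gives \eqref{potential}.
\hfill$\Box$

\subsection{Proof of Lemma \ref{lem:conv}}
\label{sec:conv}

Let $C_k=R_{k+1}^{1/2}R_k^{-1/2}$. By \eqref{DS} we have $C_k^\dagger C_k=(\one-\cU_k)\cU_k$, so the hypothesis implies that $C_k$ and $C_k^{-1}$ are bounded. For $|k-2n|\le2$, the matrix $R_{2n}^{1/2}(U_k-q_k\one)R_{2n}^{-1/2}$ is the conjugate of $\cU_k-q_k\one$ by a product of at most two factors $C_j^{\pm1}$. It therefore tends to $\zero$ as $n\to\infty$. Only these $U_k$ enter $u_n$ and $v_n$, so \eqref{DS} and \eqref{ab} give
\[
R_{2n}^{1/2}u_nR_{2n}^{-1/2}\to b\one,\qquad R_{2n}^{1/2}v_nR_{2n}^{-1/2}\to a^2\one .
\]
By \eqref{similar}, the eigenvalues of $B_{n+1}$ tend to $b$ and those of $A_n^2$ tend to $a^2$. As $B_{n+1}$ is Hermitian and $A_n$ is positive definite, the lemma follows.
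\hfill$\Box$

\subsection{Proof of Lemma \ref{lem:cont}}
\label{sec:cont}

Let $\mu_j\to\mu$ weakly in $\cM_{p,1}([-3,3])$.

\medskip\noindent\emph{Semicontinuity of $\cK$.}
This property is well known \cite{KS,DKS}; we include a proof by the usual weak compactness argument. The functions $g_j=h_{\mu_j}^{1/2}$ are bounded in $L^2(\nu)$. Pass to a subsequence along which $\cK(\mu_j)$ tends to its lower limit and $g_j$ converges weakly to some $g\ge\zero$. For $v\in\C^p$ and continuous $\varphi\ge0$,
\[
\int\varphi\,\|gv\|^2\,d\nu\le\liminf_j\int\varphi\,\|g_jv\|^2\,d\nu
\le\lim_j\int\varphi\,d(v^\dagger\mu_jv)=\int\varphi\,d(v^\dagger\mu v).
\]
Hence $g^2\le h_\mu$ almost everywhere. On the closed convex cone of nonnegative definite functions in $L^2(\nu)$, the functional $\Psi(f)=-2\int\log\det f\,d\nu$ is convex. It is lower semicontinuous in norm, by Fatou's lemma applied to $\tr f-\log\det f\ge0$. It is therefore weakly lower semicontinuous, and
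\[
\cK(\mu)\le\Psi(g)\le\liminf_j\Psi(g_j)=\liminf_j\cK(\mu_j).
\]

\medskip\noindent\emph{Continuity of $\cL$.}
We use the theorem of M.~Riesz on conjugate functions \cite[Theorem 4.1]{Duren} in the following form. If $f$ is holomorphic in the unit disc and $|\im f|\le M$, then $f$ belongs to the Hardy space $H^4$, with norm at most $|f(0)|+C_0M$ for an absolute constant $C_0$. In particular, $f$ is the Poisson integral of its nontangential boundary values.

For $\im z>0$ we have $\im m_\mu(z)>0$, so the eigenvalues of $m_\mu(z)$ lie in the upper half-plane. With the principal logarithm, $f_\mu=\tr\log m_\mu$ is thus holomorphic, and
\[
\re f_\mu=\log|\det m_\mu|,\qquad 0<\im f_\mu<p\pi .
\]
Moreover $f_{\mu_j}\to f_\mu$ pointwise. Transfer these functions to the disc by the Cayley transform. By the theorem of Riesz, their boundary values are bounded in $L^4$. Every weak limit point has Poisson integral $f_\mu$, so the boundary values of $f_{\mu_j}$ converge weakly in $L^4$ to those of $f_\mu$. The image of $\nu$ on the circle has a density in the dual space $L^{4/3}$. Hence $\cL(\mu)=2\re\int f_\mu(x+i0)\,d\nu(x)$ is finite, and $\cL(\mu_j)\to\cL(\mu)$.
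\hfill$\Box$

\end{document}
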